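# Stable and unstable dark solitons of an extended quintic nonlinear Schrödinger equation: An explicit criterion, with application to water waves at kh = 1.363

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stability of solitons on a continuous-wave background for the extended quintic nonlinear Schrödinger (NLS) equation, with arbitrary real coefficients. A gray, black or antidark soliton of any amplitude is proved to be orbitally stable if an explicit inequality holds, and unstable if the inequality is reversed. For Johnson's model of water waves at $kh=1.363$, on its uniform background, all finite-energy solutions are global and every soliton is stable. This includes the slow solitons, which had been regarded as unphysical. We also prove that the approximate solitons obtained from the Korteweg–de Vries equation keep their shape for all time.

## 1. Introduction

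The one-dimensional NLS equation $iu_t+\frac12u_{xx}=V(|u|^2)u$ supports solitons on a stable continuous-wave (cw) background. A density dip is called dark (black if the density vanishes, gray otherwise), and a density hump is called antidark. Stability is decided by the slope of the momentum as a function of the speed [1]. This was proved for gray solitons by Lin [2], within the framework of Ref. [3], and for black solitons in Refs. [4,5]. Other works treat cubic-quintic and quintic nonlinearities [6], quasilinear equations [7], and asymptotic stability in the cubic case [8].

Dark solitons have also been observed on water [9], for $kh<1.363$, where $k$ is the carrier wavenumber and $h$ the depth. At $kh=1.363$ the cubic coefficient vanishes, and the envelope obeys the extended quintic NLS equation

$$
iu_t+r_1u_{xx}+r_2|u|^2u+r_3|u|^4u+i\left[r_4|u|^2u_x+r_5(|u|^2)_xu\right]=0, \tag{1}
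$$

with real coefficients and $r_1\ne0$. Different coefficients were obtained by Johnson [10] and by later authors [11]. Because of its derivative terms, Eq. (1) is not covered by the results above.

Tsitoura, Horikis and Frantzeskakis [12] formally reduced Johnson's model to a Korteweg–de Vries (KdV) equation. They obtained approximate fast and slow gray solitons of small amplitude, which were robust in simulations, and they judged the slow ones to be supersonic and unphysical. Exact domain walls and dark solitons at the critical depth were later reported by Kaur et al. [13], and in the integrable case solitons on a background go back to Ref. [14]. The rigorous theory of equations like (1) includes the stability of solitons that vanish at infinity [15], and local well-posedness on a nonzero background without the quintic term [16]. We know of no stability or instability theorem for the dark solitons of the non-integrable derivative equation.

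Our aim is to prove such a theorem for all coefficients, background wavenumbers and soliton amplitudes. The profiles follow from a standard quadrature, for which we claim no novelty. In Section 2 we bring the model to a normal form, solve its initial-value problem, list its solitons and state the criterion (Theorem 1). Section 3 contains the proof. In Section 4 we apply the criterion to water waves (Theorem 2) and justify the KdV solitons for all time (Theorem 3). Section 5 gives our conclusions.

## 2. The model and its analytical treatment

### 2.1. The extended quintic NLS model and its cw background

By complex conjugation and rescaling, we may take $r_1=\frac12$ and a cw of unit amplitude, $u=e^{i(qx-\omega t)}$, with $\omega=\frac12q^2+r_4q-r_2-r_3$. For a complex field $z$ we write

$$\rho=|z|^2,\qquad \eta=\rho-1,\qquad j=\operatorname{Im}(\bar zz_x).$$

We also set $y\cdot z=\operatorname{Re}(\bar yz)$ and $\langle y,z\rangle=\int y\cdot z\,dx$. Our normal form is

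$$
iz_t+\tfrac12z_{xx}=\left[bj+f(\eta)\right]z,\qquad f(\eta)=\mu\eta+\tfrac32\lambda\eta^2. \tag{2}
$$

This is an NLS equation with the current nonlinearity of Ref. [17]. It is related to Eq. (1) by a gauge transformation of a familiar kind [18,19].

Indeed, Eq. (2) gives $\eta_t+j_x=0$. Hence $\Psi=\int_0^x\eta(y,0)\,dy-\int_0^tj(x,\tau)\,d\tau$ satisfies $\Psi_x=\eta$ and $\Psi_t=-j$. For real $a$, put $w=ze^{-ia\Psi}$. Using $jw=-i\rho w_x+\frac i2\rho_xw+a\rho\eta w$, we find

$$
iw_t+\tfrac12w_{xx}+i(b\rho-a)w_x+i\left(a-\tfrac b2\right)\rho_xw+\left[a(a-b)\rho\eta-\tfrac12a^2\eta^2-f\right]w=0. \tag{3}
$$

The step is reversible, since $j=\operatorname{Im}(\bar ww_x)+a\rho\eta$. The field $u=e^{i(qx-\omega t)}w(x-(q+a)t,t)$ then solves Eq. (1), provided that

$$
b=r_4,\quad a=\tfrac12r_4+r_5,\quad \mu=a^2-ab+bq-r_2-2r_3,\quad 3\lambda=a^2-2ab-2r_3. \tag{4}
$$

A speed $s$ in Eq. (2) corresponds to the speed $c=q+a+s$ in Eq. (1).

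Two combinations of the coefficients will govern stability:

$$
\alpha=4\mu+b^2=4(r_5^2+r_4q-r_2-2r_3),\qquad 
\chi=4\lambda+b^2=\tfrac43(r_5^2-r_4r_5-2r_3). \tag{5}
$$

Small perturbations $\propto e^{i(Kx-\Omega t)}$ of $z=1$ obey $(2\Omega-bK)^2=K^2(\alpha+K^2)$. We assume $\alpha>0$, so that the cw is modulationally stable, with two sound speeds $s_\pm=\frac12(b\pm\sqrt\alpha)$. The parameter $\chi$ vanishes for the integrable Kaup–Newell, Chen–Lee–Liu and Gerdjikov–Ivanov equations.

### 2.2. Conserved quantities and the initial-value problem

We work in the energy space $\mathcal E=\{z\in H^1_{\rm loc}:z',\eta\in L^2\}$, with the distance

$$d(z,y)=\|z'-y'\|_2+\big\||z|^2-|y|^2\big\|_2+|z(0)-y(0)|.$$

Since $\|\eta\|_\infty^2\le\|\eta\|_2\|\eta'\|_2$, the quantity $M(z)=\|z'\|_2+\|\eta\|_2$ controls $\|z\|_\infty$. Convergence in $d$ implies uniform convergence of $\eta$ and locally uniform convergence of $z$.

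The energy and the momentum are

$$
\begin{aligned}
E(z)&=\tfrac12\int\left(|z'|^2+\mu\eta^2+\lambda\eta^3\right),\\
P(z)&=\int_{|x|<L}j+\int_{|x|>L}\frac{\eta j}{\rho}-\arg\frac{z(L)}{z(-L)}-\frac b2\int\eta^2\pmod{2\pi}.
\end{aligned} \tag{6}
$$

Here $L$ is any number such that $z\neq0$ for $|x|\ge L$. Its choice is immaterial, because $j/\rho=(\arg z)'$. For $b=0$, $P$ is the untwisted momentum of Ref. [4]. If $z$ has no zeros, $P$ has the real representative $\hat P=\int(\eta j/\rho-\frac b2\eta^2)$.

These functionals are continuous in $d$, and invariant under translations and phase rotations. Their gradients along $H^1$ are

$$
\nabla E=-z''+2f(\eta)z,\qquad \nabla P=-2iz'-2b\eta z. \tag{7}
$$

**Proposition 1.** *For every $z_0\in\mathcal E$, Eq. (2) has a unique maximal solution $z\in z_0+C([0,T_*);H^1)$. It conserves $E$ and $P$, and $T_*=\infty$ if $M(z(t))$ stays bounded. If $\mu>\lambda\ge0$, all solutions are global.*

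*Proof.* We adapt the method of Hayashi and Ozawa [19]. With $a=-b/2$, Eq. (3) becomes

$$
Dw=ibw^2\bar w_x+\tilde f(\eta)w,\qquad D=i\partial_t+\tfrac{ib}2\partial_x+\tfrac12\partial_x^2, \tag{8}
$$

where $\tilde f$ is a real polynomial with $\tilde f(0)=0$. Put $p=w_x-ib\eta w$. The identity

$$D(w^2\bar w)=2\rho Dw-w^2\overline{Dw}+w^2\bar w_{xx}+\bar ww_x^2+2w|w_x|^2$$

gives

$$
Dp=-ib\bar wp^2+\mathcal N. \tag{9}
$$

Each term of $\mathcal N$ is $p$, $\bar p$ or $\eta$ multiplied by a polynomial in $w,\bar w$.

Suppose that $\|p\|_2+\|\eta\|_2\le M_1$ on $[0,T]$. This bounds $\|w\|_\infty$, because $\eta_x=2w\cdot p$. The Strichartz inequality [20] gives

$$
\begin{aligned}
\|p\|_{L^\infty_tL^2_x\cap L^4_tL^\infty_x}&\le C\left(\|p(0)\|_2+\|\bar wp^2\|_{L^{4/3}_tL^1_x}+\|\mathcal N\|_{L^1_tL^2_x}\right)\\
&\le C\|p(0)\|_2+C(M_1)(T^{3/4}+T).
\end{aligned}
$$

Also, $\frac d{dt}\|\eta\|_2^2=2\int\eta_xj\le C(M_1)$. By continuity in time, all these norms are bounded up to a time $T$ that depends only on $M(z_0)$.

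For two solutions, $\nu=\|w_1-w_2\|_2+\|p_1-p_2\|_2$ is equivalent to $\|w_1-w_2\|_{H^1}$. The $L^2$ estimates for (8) and (9) give $\nu_t\le C(1+\|p_1\|_\infty+\|p_2\|_\infty)\nu$. This proves uniqueness, and Lipschitz dependence on the data in $H^1$.

For existence, first let $w_0'\in H^\infty$. The real-linear map $y\mapsto w^2\bar y$ is symmetric, so Eq. (8) is a symmetric hyperbolic system plus a constant skew-adjoint operator. The latter drops out of the energy estimates, which read

$$\tfrac d{dt}\|w_x\|_{H^n}\le C_n(\|w\|_\infty)(1+\|w_x\|_\infty)\|w_x\|_{H^n}.$$

The classical energy method [21], applied to $w-w_0$, yields a smooth solution, and the bounds above continue it up to time $T$. General data are reached by mollification and the Lipschitz estimate.

For smooth solutions, Eqs. (2) and (7) give

$$E_t=b\int jj_x=0,\qquad P_t=\int(bj+f)\eta_x+b\int\eta j_x=0,$$

and conservation passes to the limit. Finally, if $\mu>\lambda\ge0$, then $2E\ge\|z'\|_2^2+(\mu-\lambda)\|\eta\|_2^2$, so $M$ stays bounded. ∎

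### 2.3. Reduction to a quadrature and soliton solutions

Let $z=\phi(x-st)$ be a solution, with $\phi\in\mathcal E$ nonconstant. Then $\phi$ is smooth, $\phi'\to0$ at infinity, and $j=s\eta$. Therefore

$$
\phi''-2is\phi'=2g(\eta)\phi,\qquad g(\eta)=f(\eta)+bs\eta, \tag{10}
$$

which is the equation $\nabla E=s\nabla P$. Its first integral is $|\phi'|^2=(\mu+bs)\eta^2+\lambda\eta^3$. Using $\rho|\phi'|^2=\frac14\eta'^2+j^2$ and $\eta''=2|\phi'|^2+2\phi\cdot\phi''$, we obtain

$$
\eta'^2=4\eta^2F_s,\qquad \eta''=2\partial_\eta(\eta^2F_s),\qquad F_s(\rho)=\rho(\mu+bs+\lambda\eta)-s^2. \tag{11}
$$

Equivalently, $F_s=\kappa^2+B\eta+\lambda\eta^2$, where

$$\kappa^2=\mu+bs-s^2=(s_+-s)(s-s_-),\qquad B=\mu+bs+\lambda=\lambda+s^2+\kappa^2.$$

Since $\eta\to0$, there is no solution if $\kappa^2<0$. There is none if $\kappa=0$ and $\lambda\ge0$ either: then $F_s\ge0$ forces $\eta>0$, where there is no turning point, unless $F_s\equiv0$ and $\eta$ is constant.

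From now on, $s_-<s<s_+$ and $\kappa>0$. By (11), $\eta$ never vanishes, and $y=-1/\eta$ satisfies $y'^2=4(\kappa^2y^2-By+\lambda)$. After a translation, $2\kappa^2y=B+\Delta\cosh2\kappa x$, with

$$\Delta^2=B^2-4\lambda\kappa^2=|\lambda+(s+i\kappa)^2|^2.$$

The phase follows from $j=s\eta$. Up to translation and phase rotation, the solitons are therefore

$$
\phi_s(x)=\frac{\sqrt2\,\cosh(\kappa x-i\Theta/2)}{\sqrt{\cosh2\kappa x+B/\Delta}},\qquad 
\Delta e^{i\Theta}=\lambda+(s+i\kappa)^2, \tag{12}
$$

where $\Delta\ne0$ and $\Theta$ are real and $B/\Delta>-1$. Conversely, (12) satisfies (11) and $j=s\eta$, and hence (10).

The choice $\Delta>0$ gives a dark soliton for every $s$, except when $s=0$ and $\mu=\lambda$. It is black exactly when $s=0$ and $\mu>\lambda$. The choice $\Delta<0$ is admissible exactly when $\lambda<0$, and gives an antidark soliton. In both cases the central density $\rho_*=|\phi_s(0)|^2$ satisfies

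$$1-\rho_*=\frac{2\kappa^2}{B+\Delta},\qquad F_s(\rho_*)=0,\qquad F_s'(\rho_*)=\Delta.$$

### 2.4. The stability criterion

Put $\operatorname{dist}(z,\phi)=\inf_{\xi,\theta}d(e^{-i\theta}z(\cdot+\xi),\phi)$. We call $\phi$ *stable* if, for every $\epsilon>0$, all data sufficiently close to $\phi$ give global solutions with $\operatorname{dist}(z(t),\phi)<\epsilon$ for $t\ge0$. We call it *unstable* if, for some $\epsilon>0$, solutions starting arbitrarily close to $\phi$ reach the distance $\epsilon$ in finite time. The gauge map $z\mapsto z\exp(-ia\int_0^x\eta)$ is a homeomorphism of $\mathcal E$ that maps orbits to orbits. Both notions therefore carry over to the field $ue^{-iqx}$ of Eq. (1).

To each soliton we assign the number

$$
m=\frac2\kappa\int_{\rho_*}^1\sqrt{F_s}\,d\rho
=2(1-\rho_*)\int_0^1\Big[\tau^2+\frac{2\Delta}{B+\Delta}\,\tau(1-\tau)\Big]^{1/2}d\tau. \tag{13}
$$

This integral is elementary; see (15) and (16) below. It is positive for dark solitons and negative for antidark ones. The second form shows that

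$$
\frac m{1-\rho_*}>1\ \text{ always},\qquad \frac m{1-\rho_*}\le\frac\pi2\ \text{ if } \frac B\Delta\ge0,\qquad \frac m{1-\rho_*}\le\frac43\ \text{ if }\lambda\ge0. \tag{14}
$$

**Theorem 1.** *Let $b,\mu,\lambda$ be real, with $\alpha>0$. Let $\phi_s$ be any soliton (12), whether gray, black or antidark. Then $\phi_s$ is stable if $\alpha>\chi m$, and unstable if $\alpha<\chi m$.*

We first relate this inequality to the momentum. A dot denotes $d/ds$ along the family (12). With a continuous choice of $\Theta$, the family is smooth, also through the black soliton. Set

$$N=-\int\eta\,dx=\int_{\rho_*}^1F_s^{-1/2}d\rho,\qquad I=\int\eta^2dx.$$

Letting $L\to\infty$ in (6) shows that $P(\phi_s)$ is represented by $\mathsf P(s)=\Theta-sN-\frac b2I$.

We integrate $(\eta'/\eta)'=2B\eta+4\lambda\eta^2$ in $x$, and $(F_s'\sqrt{F_s})'=4\lambda\sqrt{F_s}+\Delta^2/(2\sqrt{F_s})$ in $\rho$. This gives

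$$
2\lambda I=BN-2\kappa,\qquad \Delta^2N=2\kappa(B-2\lambda m). \tag{15}
$$

For $\lambda\neq0$, the function $F_s'\pm2\sqrt\lambda\sqrt{F_s}$ has the logarithmic derivative $\pm\sqrt\lambda/\sqrt{F_s}$. Hence

$$
\Delta e^{\pm\sqrt\lambda N}=B\pm2\sqrt\lambda\,\kappa. \tag{16}
$$

Now differentiate (16), the definition of $\Theta$, and the first relation in (15). With $\dot B=b$ and $2\kappa\dot\kappa=b-2s$, we get

$$\Delta^2\dot N=2(B\dot\kappa-b\kappa),\qquad \Delta^2\dot\Theta=2sB\dot\kappa+2\kappa(2\lambda-B),\qquad \Delta^2\dot I=2\kappa(b-2s-bm).$$

Substitution in $\dot{\mathsf P}=\dot\Theta-N-s\dot N-\frac b2\dot I$ yields

$$
\dot{\mathsf P}(s)=-\frac{\kappa}{\Delta^2}\,(\alpha-\chi m). \tag{17}
$$

By continuity, this also holds for $\lambda=0$.

We may also differentiate $\mathsf P=\Theta+\int(j-\frac b2\eta^2)$ under the integral sign. After an integration by parts, the boundary term cancels $\dot\Theta$. With $\mathsf E(s)=E(\phi_s)$, we obtain

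$$
\dot{\mathsf P}=\langle\nabla P(\phi_s),\dot\phi_s\rangle,\qquad \dot{\mathsf E}=s\dot{\mathsf P}. \tag{18}
$$

## 3. Stability and instability of the solitons

### 3.1. A sum-of-squares identity

We compare a field with the soliton that has the same extreme density. Chiron [5] and Le Quiniou [7] used the minimum of the modulus as a constraint for black solitons, and the flat-bottomed profiles met below appear in that approach too. Here an exact identity replaces their minimization problem.

Let $z\in\mathcal E$ have no zeros. Suppose that $\rho(x_e)=\rho_*(s)$ at some point $x_e$, and that $F_s(\rho(x))\ge0$ for all $x$. From (6),

$$
E-s\hat P=\frac12\int\frac1\rho\left[\tfrac14\eta'^2+\eta^2F_s+(j-s\eta)^2\right]dx. \tag{19}
$$

Completing the square, with $\sigma=\operatorname{sgn}(x-x_e)$, gives

$$
\begin{aligned}
E-s\hat P&=\int_{\rho(x_e)}^1\frac{1-\rho}{\rho}\sqrt{F_s}\,d\rho+\mathcal R_s(z),\\
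\mathcal R_s(z)&=\frac12\int\frac1\rho\left[\left(\tfrac12\eta'+\sigma\eta\sqrt{F_s}\right)^2+(j-s\eta)^2\right]dx.
\end{aligned} \tag{20}
$$

Since $\mathcal R_s(\phi_s)=0$, it follows that

$$
E(z)-E(\phi_s)-s\left[\hat P(z)-\hat P(\phi_s)\right]=\mathcal R_s(z)\ge0. \tag{21}
$$

Near a black soliton we also use the case $s=0$, written in terms of $R=|z|$. It holds for any value of $R(x_e)$, and $z$ may have zeros:

$$
\begin{aligned}
E={}&2\int_{R(x_e)}^1(1-R^2)\sqrt{\mu+\lambda(R^2-1)}\,dR\\
&+\frac12\int\left[\left(R'+\sigma\eta\sqrt{\mu+\lambda\eta}\right)^2+\left(|z'|^2-R'^2\right)\right]dx.
\end{aligned} \tag{22}
$$

In particular, $E(z)\ge E(\phi_0)$ if such a $z$ has a zero.

Fix a soliton $\phi=\phi_{s_0}$. For $z$ near $\phi$, let $\rho_e(z)$ be the minimum of $\rho$ if $\phi$ is dark, and the maximum if $\phi$ is antidark. It is attained at a point $x_e$ near $0$. The function $F_s$ is positive between $\rho_*$ and $1$, and slightly beyond $1$. Hence (21) applies to any zero-free $z$ near $\phi$ and any $s$ near $s_0$ with $\rho_*(s)=\rho_e(z)$.

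### 3.2. Stability for $\alpha>\chi m$

By Proposition 1 and the continuity of $t\mapsto\operatorname{dist}(z(t),\phi)$, it suffices to prove the following for some small $\epsilon_0$.

*Claim.* If $d(z_n,\phi)\le\epsilon_0$, $E(z_n)\to E(\phi)$ and $P(z_n)\to P(\phi)$, then $\operatorname{dist}(z_n,\phi)\to0$ along a subsequence.

Indeed, if stability failed, we could take for $z_n$ translated and rotated solutions at times when their distance from $\phi$ equals a fixed $\epsilon<\epsilon_0$.

**Step 1: the extreme density converges.** Suppose first that $\phi$ is not black. The equation $F_s(\rho_*)=0$ can be written as

$$
(2s-b\rho_*)^2=\rho_*\left[\alpha-\chi(1-\rho_*)\right]. \tag{23}
$$

The right side is positive, because $\alpha>0$, $\alpha>\chi m$, and $1-\rho_*$ lies between $0$ and $m$. Thus $\dot\rho_*=(2s-b\rho_*)/\Delta\ne0$, and there is $s_n$ near $s_0$ with $\rho_*(s_n)=\rho_e(z_n)$.

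Choose $|\Theta|<\pi$, so that $\hat P(\phi_s)=\mathsf P(s)$. For small $\epsilon_0$, continuity of $\hat P$ gives $\hat P(z_n)\to\mathsf P(s_0)$. By (21) and (18),

$$
0\le\mathcal R_{s_n}(z_n)\le\int_{s_0}^{s_n}(s_n-s)\,\dot{\mathsf P}(s)\,ds+o(1). \tag{24}
$$

By (17), $\dot{\mathsf P}<0$ near $s_0$. Hence $s_n\to s_0$ and $\mathcal R_{s_n}(z_n)\to0$.

Now let $\phi$ be black, with $\Theta(0)=\pi$. Then $\hat P(\phi_s)$ equals $\mathsf P(s)$ for small $s>0$, and $\mathsf P(s)-2\pi$ for small $s<0$. Every small positive value of $\rho_*$ occurs for both signs of $s$.

If $z_n$ has no zeros, write $\hat P(z_n)=\mathsf P(0)+2\pi l_n+o(1)$ with $l_n\in\mathbb Z$. Solve $\rho_*(s_n)=\rho_e(z_n)$ with $s_n>0$ if $l_n\ge0$, and with $s_n<0$ otherwise. In both cases,

$$s_n\left[\hat P(z_n)-\hat P(\phi_{s_n})\right]\ge s_n\left[\mathsf P(0)-\mathsf P(s_n)\right]+o(1).$$

So (24) still holds, and $s_n\to0$. Thus $\rho_e(z_n)\to0$, whether or not $z_n$ has zeros, and the last integral in (22) tends to zero. In the black case we set $s_n=0$ from here on.

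**Step 2: compactness.** Pass to a subsequence such that the extremum points $x_n$ converge to $x_\infty$, $z_n\to z$ locally uniformly, and $z_n'\rightharpoonup z'$ in $L^2$. By Step 1,

$$
\eta_n'+2\operatorname{sgn}(x-x_n)\,\eta_n\sqrt{F_{s_n}(\rho_n)}\to0\quad\text{in }L^2. \tag{25}
$$

For small $\epsilon_0$ and large $L$, we have $F_{s_n}(\rho_n)\ge\kappa^2/4$ on $|x|>L$. Multiplying (25) by $\eta_n\operatorname{sgn}x$ and integrating over this set gives

$$\kappa\int_{|x|>L}\eta_n^2\le\tfrac12\left[\eta_n(L)^2+\eta_n(-L)^2\right]+o(1).$$

Hence $\eta_n\to\eta=|z|^2-1$ in $L^2$, and uniformly.

If $\phi$ is not black, then $\eta_n'$ converges in $L^2$ by (25), and $j_n\to s_0\eta$ in $L^2$. So $z_n'=(\frac12\eta_n'+ij_n)/\bar z_n$ converges in $L^2$. If $\phi$ is black, (22) gives $R_n'\to R'$ in $L^2$ and $\lim\|z_n'\|_2=\|R'\|_2\le\|z'\|_2$. So again $z_n'\to z'$ in $L^2$. In both cases $d(z_n,z)\to0$, and $z$ has the momentum of $\phi$.

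**Step 3: the limit is a soliton.** Suppose that $\phi$ is not black. Then $j=s_0\eta$, $\rho(x_\infty)=\rho_*$, and $\eta'=-2\operatorname{sgn}(x-x_\infty)\eta\sqrt{F_{s_0}}$. Since $\eta\in L^2$, the density consists of the two halves of $|\phi|^2$, separated by an interval of length $\ell\ge0$ on which $\rho=\rho_*$. Therefore

$$0=\hat P(z)-\hat P(\phi)=\ell\,(1-\rho_*)^2\,\frac{2s_0-b\rho_*}{2\rho_*},$$

and (23) forces $\ell=0$.

If $\phi$ is black, then $R(x_\infty)=0$, and $R$ solves a Lipschitz first-order equation on each side of $x_\infty$. Hence $R=|\phi(\cdot-x_\infty)|$. The phase is constant on each side, because $|z'|=|R'|$. The equality $P(z)=P(\phi)$ fixes its jump at $\pi$.

In both cases $z$ lies on the orbit of $\phi$, which proves the claim. ∎

### 3.3. Instability for $\alpha<\chi m$

We follow the strategy of Grillakis, Shatah and Strauss [3], with Lin's idea [2] of approximating the unstable direction by a localized one. We work with the complex field, so that black solitons are included.

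Write $s=s_0$ and $S=E-s\hat P$, with $S=E$ in the black case. This functional is conserved near the orbit of $\phi$. By (17), $\dot{\mathsf P}>0$.

**Step 1: a direction of descent.** The second variation of $S$ at $\phi$ is

$$Q(h,y)=\int\left[h'\cdot y'+2s(ih')\cdot y+2g(\eta)\,h\cdot y+4g'(\eta)(\phi\cdot h)(\phi\cdot y)\right]dx.$$

Consider continuous, piecewise smooth $h$ such that $h'$ and $h-ic_\pm\phi$ decay exponentially at $\pm\infty$, for some real constants $c_\pm$. On this class $Q$ is finite and symmetric. The class contains $\phi'$, $i\phi$ and $\dot\phi$. The first two solve the linearization of (10), and $Q(\dot\phi,h)=\langle\nabla P(\phi),h\rangle$.

Since $\rho'(0)=0$, some nontrivial real combination $v$ of $\phi'$ and $i\phi$ vanishes at $0$. By uniqueness for linear differential equations, $v'(0)\neq0$. Put $v_+=v\mathbf 1_{x>0}$. Integration by parts gives $Q(v_+,y)=-v'(0)\cdot y(0)$, and in particular $Q(v_+,v_+)=0$. Adding a suitable small test function to $v_+$ therefore gives an $h$ with $Q(h,h)<0$.

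Put $\vartheta=\langle\nabla P(\phi),h\rangle$ and $Y=h-\vartheta\dot\phi/\dot{\mathsf P}$. By (18),

$$\langle\nabla P(\phi),Y\rangle=0,\qquad Q(Y,Y)=Q(h,h)-\vartheta^2/\dot{\mathsf P}<0.$$

We now modify $Y$ three times, keeping $Q(Y,Y)<0$.

1. Multiply by a real cutoff $\psi(x/L)$ and mollify. As $L\to\infty$, both displayed quantities converge. A small multiple of a fixed test function restores $\langle\nabla P(\phi),Y\rangle=0$.
2. The functions $L^{-1}\psi(x/L)\phi$ tend to zero in $H^1$, while their products with $\phi$ have integrals tending to $\int\psi\ne0$. So an arbitrarily small change in $H^1$ also gives $\langle\phi,Y\rangle=0$.
3. Add a small test function that satisfies both constraints, to move $Y(0)$ off any prescribed line.

We obtain $Y\in C_c^\infty$ with

$$
Q(Y,Y)<0,\qquad \langle\nabla P(\phi),Y\rangle=\langle\phi,Y\rangle=0. \tag{26}
$$

Moreover, $\phi(0)\cdot Y(0)\ne0$ if $\phi$ is not black, and $Y(0)\notin\mathbb R\phi'(0)$ if it is black.

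**Step 2: a lower bound.** There is $\tau_0>0$ such that

$$
S(\phi)-S(w)\le\tau_0\,|\langle\nabla S(w),\tilde Y\rangle| \tag{27}
$$

whenever $d(w,\phi)$ and $\|\tilde Y-Y\|_{H^1}$ are small enough.

To prove this, take $\tau_0$ small. By (26) and continuity, $\tau\mapsto S(w+\tau\tilde Y)$ is concave on $[-\tau_0,\tau_0]$, so it lies below its tangent at $0$. It suffices to find one $\tau$ in this interval with $S(w+\tau\tilde Y)\ge S(\phi)$.

If $\phi$ is not black, then $\rho_e(\phi+\tau Y)=\rho_*+2\tau\,\phi(0)\cdot Y(0)+o(\tau)$. The two values $\rho_e(w\pm\tau_0\tilde Y)$ thus lie on opposite sides of $\rho_*$. At some intermediate $\tau$ the value is $\rho_*$, and (21) applies.

If $\phi$ is black, the planar map $(x,\tau)\mapsto\phi(x)+\tau Y(x)$ has a nondegenerate zero at the origin. By the stability of the Brouwer degree, $w+\tau\tilde Y$ has a zero for some $|\tau|\le\tau_0$, and (22) applies. This proves (27).

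**Step 3: a bounded monotone quantity.** Take $z_0=\phi+\tau Y$ with $\tau\neq0$ arbitrarily small. By (26), $e_0=S(\phi)-S(z_0)>0$. Suppose that the solution stays within a small fixed distance of the orbit of $\phi$. It is then global.

Choose $y_1,y_2\in C_c^\infty$ such that the matrix with rows $(\langle\phi,y_l\rangle,\langle\phi',iy_l\rangle)$, $l=1,2$, is invertible. The implicit function theorem gives $\xi(t)$ and $\theta(t)$ such that $w=e^{-i\theta}z(\cdot+\xi,t)$ is close to $\phi$ and

$$\langle w-\phi,iy_l\rangle=0,\qquad l=1,2.$$

These parameters are unique, with $\theta$ taken modulo $2\pi$, because only small translations and rotations move $\phi$ by a small distance. They are $C^1$, because $z_t$ is continuous in $H^{-1}$. Equation (2) becomes

$$
w_t=-\tfrac i2\nabla S(w)-ib(j-s\eta)w+(\xi_t-s)w_x-i\theta_tw. \tag{28}
$$

Let $y\in C_c^\infty$ satisfy $\langle w,y\rangle=\langle w_x,iy\rangle=0$. Then $G=\int_{-\infty}^xw\cdot y$ has compact support, and (7) gives $\langle\nabla S(w),iGw\rangle=\int(j-s\eta)G'$. Hence (28) yields

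$$
\langle w_t,iy\rangle=-\tfrac12\langle\nabla S(w),\,y+2ibGw\rangle. \tag{29}
$$

Now put $y_0=Y-2ib\phi\int_{-\infty}^x\phi\cdot Y$. By (26), $y_0\in C_c^\infty$, and

$$\phi\cdot y_0=\phi\cdot Y,\qquad \langle\phi,y_0\rangle=0,\qquad \langle\phi',iy_0\rangle=\tfrac12\langle\nabla P(\phi),Y\rangle=0.$$

At each time there are therefore small numbers $c_1,c_2$ for which $y=y_0+c_1y_1+c_2y_2$ is admissible in (29). The corresponding $\tilde Y=y+2ibGw$ is close to $Y$ in $H^1$. Since $\langle w_t,iy_l\rangle=0$ for $l=1,2$, Eqs. (27) and (29) give

$$\Big|\frac d{dt}\langle w,iy_0\rangle\Big|=\tfrac12|\langle\nabla S(w),\tilde Y\rangle|\ge\frac{e_0}{2\tau_0}\qquad\text{for all }t\ge0.$$

This derivative is continuous, so $\langle w,iy_0\rangle$ is unbounded. That contradicts the boundedness of $w$, and completes the proof of Theorem 1. ∎

## 4. Application to water waves

### 4.1. Johnson's model

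In the local form derived in Ref. [12], Johnson's equation at $kh=1.363$ is

$$
iv_t-\tfrac12v_{xx}+\left(1+\tfrac{\delta^2}2+\beta\delta\right)|v|^4v+i\left[(\beta+\delta)|v|^2v_x+\left(\tfrac\delta2-\gamma\right)(|v|^2)_xv\right]=0, \tag{30}
$$

with $\beta=1.764$, $\gamma=1.147$ and $\delta=2.329$. By scale invariance, we may take a background of unit density. The field $u=\bar v$ solves Eq. (1) with $r_1=\frac12$, $r_2=0$, $r_3\approx-7.820$, $r_4=4.093$ and $r_5=0.0175$. For the uniform background $q=0$, Eqs. (4) and (5) give

$$a=2.064,\qquad \mu\approx11.45,\qquad \lambda\approx1.00,\qquad \alpha\approx62.6,\qquad \chi\approx20.8.$$

Thus $\mu>\lambda>0$, and (14) gives $\chi m\le\frac43\chi<28<\alpha$. Proposition 1, Section 2.3 and Theorem 1 now imply the following.

**Theorem 2.** *Equation (30) has a global solution for all data in $\mathcal E$. Up to translation and phase, it has exactly one nonconstant traveling wave in $\mathcal E$ for each speed strictly between $c_-\approx0.156$ and $c_+\approx8.065$, and none for other speeds. The wave is black for $c=2.064$ and gray otherwise. All these solitons are stable.*

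The fast and slow solitons of Ref. [12] are the two ends of this one family. The exact relation $\kappa^2=(c_+-c)(c-c_-)$ gives $c\approx8.034$ and $c\approx0.161$ for the inverse widths $\kappa=0.5$ and $\kappa=0.2$ used there. The slow soliton does travel faster than $c_-$, but the subsonic range is the whole interval $(c_-,c_+)$. It is therefore subsonic, and it is stable.

### 4.2. Other coefficients and backgrounds

Theorem 1 has several further consequences.

1. If $\chi\le0$, every dark soliton is stable. If $\chi\ge0$, every antidark soliton is stable. In particular, all solitons (12) are stable in the integrable case.
2. Fix any coefficients with $r_4\ne0$, and let $r_4q\to+\infty$. Then $\alpha\to\infty$, $\chi$ is fixed, and $B>0$ throughout $(s_-,s_+)$. By (14), all dark solitons are stable once $r_4q$ is large enough. So every such version of Eq. (1) has stable dark solitons on suitably detuned backgrounds, even if its uniform cw is unstable, as in Refs. [11].
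3. The derivative terms can destabilize a soliton whose energy functional is purely defocusing. For $\lambda=0<\mu$, the black soliton has $m=\frac43$. It is stable if $b^2<12\mu$ and unstable if $b^2>12\mu$.
4. Instability also occurs in Johnson's model. For the black soliton, put $\nu=1-\lambda/\mu$. Then $\alpha-\chi=4\mu\nu$, and (13) gives $m=1+\frac12\nu+o(\nu)$ as $\nu\downarrow0$. Since $\chi>8\lambda$, the black soliton is unstable on backgrounds for which $\mu$ is slightly larger than $\lambda$.

### 4.3. Persistence of the KdV solitons

Let $\mu>\lambda\ge0$. Let $s_0$ now denote either sound speed, and put $B_0=\lambda+s_0^2>0$. Consider the data

$$
z_0=\sqrt{1+\eta_0}\,\exp\Big(is_0\int_0^x\eta_0\Big),\qquad \eta_0=-\frac{\varepsilon^2}{B_0}\operatorname{sech}^2\varepsilon x. \tag{31}
$$

For Johnson's model these are, in our gauge, the approximate solitons of Ref. [12]. Indeed, the quadratic equation for the sound speed reduces their amplitude coefficient to $-1/B_0$ and their phase coefficient to $a-s_0$. Theorem 1 is not uniform as the amplitude tends to zero, so these data need a separate argument.

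**Theorem 3.** *As $\varepsilon\to0$, the solution with the data (31) satisfies*

$$\sup_{t\ge0}\ \inf_{\xi\in\mathbb R}\ \|\eta(\cdot+\xi,t)-\eta_0\|_\infty=o(\varepsilon^2).$$

*Proof.* Take any sequence $\varepsilon\to0$ and any times $t_\varepsilon$, and write $z=z(t_\varepsilon)$. Since $E=O(\varepsilon^3)$, we have $\|\eta\|_2^2=O(\varepsilon^3)$ and $\|\eta\|_\infty\to0$, uniformly in time. In particular, the solution has no zeros, and $\hat P$ is conserved.

For any $s\in[s_-,s_+]$ tending to $s_0$, write $\kappa(s)=r\varepsilon$, so that $|s-s_0|=O(r^2\varepsilon^2)$. We evaluate (19) at $t=0$, using $\int\operatorname{sech}^4=\frac43$ and $\int\operatorname{sech}^6=\frac{16}{15}$:

$$
B_0^2\varepsilon^{-5}(E-s\hat P)=\tfrac23r^2-\tfrac25+o(1+r^2). \tag{32}
$$

For $s=s_0$ this is negative, whereas (19) is nonnegative if $\rho\ge1$ everywhere. So $\rho$ has a minimum below $1$, at some point $x_e$. Choose $s\to s_0$ with $\rho_*(s)=\rho(x_e)$.

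On the range of $\rho$, we have $F_s=(B_0+o(1))(\rho-\rho_*)$ uniformly. The first integral in (20) is therefore $(\frac4{15}+o(1))\kappa^5/B_0^2$, and

$$0\le B_0^2\varepsilon^{-5}\mathcal R_s(z)=\tfrac23r^2-\tfrac25-\tfrac4{15}r^5+o(1+r^5).$$

On $r\ge0$, the polynomial is negative except for a zero at $r=1$. Hence $r\to1$ and $\mathcal R_s(z)=o(\varepsilon^5)$.

Put $n(X)=-B_0\varepsilon^{-2}\eta(x_e+X/\varepsilon)$. Then $n(0)\to1$, and

$$
n'+(2+o(1))\operatorname{sgn}(X)\,n\sqrt{n(0)-n}\to0\quad\text{in }L^2. \tag{33}
$$

Both at $t=0$ and at $t=t_\varepsilon$, we have $\hat P=(s_0-\frac b2)\|\eta\|_2^2+o(\varepsilon^3)$. Since $s_0-\frac b2=\pm\frac12\sqrt\alpha\ne0$, it follows that $\|n\|_2^2\to\frac43$. By (33), $\|n'\|_2\le C(1+\|n\|_\infty)^{1/2}$, so $n$ is bounded in $H^1$.

By (33) again, any weak limit of $n$ consists of the two halves of $\operatorname{sech}^2X$, separated by a plateau of height $1$ and length $\ell\ge0$. Its squared $L^2$ norm is $\frac43+\ell$, which cannot exceed $\frac43$. So $\ell=0$, and $n\to\operatorname{sech}^2X$ strongly in $L^2$. The $H^1$ bound makes the convergence uniform. ∎

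## 5. Conclusions

The nonlinear stability of the gray, black and antidark solitons of the extended quintic NLS equation is decided by the sign of one explicit quantity, $\alpha-\chi m$. For Johnson's model on its uniform background, the solitons form a single stable family that joins the two speeds of sound. Their KdV approximations keep their shape for all time, which accounts for the robustness reported in Ref. [12].

We have not treated the threshold case $\alpha=\chi m$, the algebraically decaying waves that can occur at the sound speeds when $\lambda<0$, or asymptotic stability. All results concern the envelope equation (1), and not the full water-wave problem.
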